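\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\section}[hang]{\scshape\normalsize\filcenter}{\S\thesection}{1em}{}
\titleformat{\subsection}[hang]{\scshape\normalsize}{\S\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\itshape\normalsize}{\S\thesubsubsection}{.5em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\kk}{\mathbf k}
\newcommand{\onm}{\operatorname}

\title{Stability criterion and sharp stability exponents for the pure
rotations of an arbitrary body in an ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The pure rotations of a body in an ideal fluid are equilibria of Kirchhoff's
equations on singular symplectic leaves. Patrick used KAM theory to prove their
stability for an ellipsoid turning about an axis of largest or smallest inertia.
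We give a necessary and sufficient condition for stability which holds for every
body, with no symmetry, nonresonance or nondegeneracy hypothesis. In every stable
case we show that the largest deviation, over all time, caused by a perturbation
of size $\delta$ has the exact order $\delta^\sigma$, and we determine $\sigma$.
It is $1$ except at three resonances, where it can be $\frac13$, $\frac12$ or
$\frac23$.
\end{abstract}

\section*{Introduction}
The free motion of a rigid body in an ideal fluid is a left invariant Hamiltonian
system on $T^*\mathit{SE}(3)$. It reduces to Kirchhoff's equations
\begin{equation}\label{kirch}
\dot\pi=\pi\times\Omega+p\times v,\qquad \dot p=p\times\Omega
\end{equation}
on $\mathfrak{se}(3)^*=\{(\pi,p)\}$, where $\Omega=\partial H/\partial\pi$,
$v=\partial H/\partial p$, and
\begin{equation}\label{ham}
H=\tfrac12\pi\cdot A\pi+\pi\cdot Bp+\tfrac12p\cdot Cp .
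\end{equation}
The $3\times3$ matrices $A,B,C$ encode the shape and the mass distribution. We
assume only that $A$ is symmetric and positive definite and that $C$ is
symmetric. The reciprocals $I_j=1/A_j$ of the eigenvalues of $A$ will be called
the moments of inertia. The ellipsoidal vehicle with coincident centers of mass
and buoyancy is the special case
\begin{equation}\label{ell}
A=\onm{diag}(I_1,I_2,I_3)^{-1},\qquad B=0,\qquad
C=\onm{diag}(M_1,M_2,M_3)^{-1},\quad M_j>0 .
\end{equation}

If $\kk$ is a unit eigenvector of $A$ and $\alpha>0$, then the \emph{pure
rotation}
\[
x_e:\quad \pi=\alpha\kk,\qquad p=0
\]
is an equilibrium of~\eqref{kirch}. The equations are homogeneous, so we take
$\alpha=1$, and we take $\kk$ as the third basis vector. Put
\[
\Delta(\delta)=\sup\bigl\{|x(t)-x_e|:\ x\text{ solves \eqref{kirch}},\
|x(0)-x_e|\le\delta,\ t\in\mathbb R\bigr\}.
\]
The rotation is \emph{stable} if $\Delta(\delta)\to0$ as $\delta\to0$. For the
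unreduced system this is stability modulo $\mathit{SE}(3)$. We write
$\Delta\asymp\delta^\sigma$ if $\Delta(\delta)/\delta^\sigma$ is bounded above
and away from zero for small $\delta$.

The generic symplectic leaves are the four dimensional level sets of the Casimirs
$a=|p|>0$ and $b=\pi\cdot p$. The set $p=0$ is invariant and carries Euler's
equations, with spheres as leaves. Call $\kk$ an \emph{extremal axis} of a
symmetric matrix $S$ if $S$ is scalar, or if $\kk$ belongs to a simple largest or
simple smallest eigenvalue of $S$. These are exactly the stable equilibria of
$\dot n=n\times Sn$ on the unit sphere: an intermediate axis is a saddle, and
points near an axis with a double eigenvalue precess about the simple axis. So
$x_e$ can be stable only if $\kk$ is an extremal axis of $A$. The difficulty is
that $|\pi|$ is no longer conserved when $p\ne0$.

This difficulty was raised by Leonard and Marsden~[1997]. In the theory of
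Patrick, Roberts and Wulff~[2004] the pure rotations are \emph{wild}, and
energy-momentum confinement does not apply to them. Patrick~[2003] blew up the
singular leaves and used KAM theory to obtain stability for the
ellipsoid~\eqref{ell} when $I_1<I_2<I_3$ or $I_3<I_2<I_1$, without an estimate of
$\Delta$. That is the closest earlier result, and the plan of confining orbits by
a twist map on the generic leaves is taken from it. Patrick, Roberts and
Wulff~[2008] applied KAM theory to axisymmetric vehicles under gravity, and
Holmes, Jenkins and Leonard~[1998] studied the steady motions of the ellipsoid
with $p\neq0$. For a rigid body spinning rapidly in a force field, KAM
confinement goes back to Arnold~[1963], and Benettin, Fass\`o and Guzzo~[2004]
proved Nekhoroshev stability of proper rotations, including resonant ones.

This article decides the stability of $x_e$, and finds the order of $\Delta$, for
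all $A,B,C$. If $A$ is not scalar then Euler's condition is sufficient, whatever
$B$ and $C$ are. If $A$ is scalar then it is not sufficient, and the criterion
involves a pencil of matrices built from $B$ and $C$. In all stable cases
$\Delta\asymp\delta^\sigma$ with $\sigma\in\{\frac13,\frac12,\frac23,1\}$. The
full statement is Theorem~\ref{main} in the Summary. We normalize on the Poisson
manifold itself, and we prove a confinement estimate which is uniform over the
leaves. This makes it unnecessary to study the individual periodic orbits and
equilibria of the blown-up system.

\section{Coordinates at the nongeneric leaves}\label{coords}
Equations~\eqref{kirch} are $\dot f=\{f,H\}$ for the bracket
\[
\{f,g\}=-\pi\cdot(f_\pi\times g_\pi)-p\cdot(f_\pi\times g_p-g_\pi\times f_p).
\]
Two simplifications are free. Subtracting a multiple of $b$ from $H$ changes $B$
by a scalar and does not change~\eqref{kirch}. Moving the origin of the body is a
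linear Poisson map $(\pi,p)\mapsto(\pi+\mathbf s\times p,p)$. It fixes $x_e$,
changes $\Delta$ only by constant factors in its value and argument, and replaces
$B$ by $B+A\mathbf s^\wedge$, where $\mathbf s^\wedge p=\mathbf s\times p$.

Put $G=|\pi|$ and $n=\pi/G$. Let $S=\onm{diag}(S_1,S_2,S_3)$ have $S_3$ as a
simple extreme eigenvalue, and set
\[
d_j=S_j-S_3,\qquad \omega=\onm{sgn}(d_1)\sqrt{d_1d_2},\qquad
\kappa=(d_2/d_1)^{1/4}.
\]
The Birkhoff normal form in one degree of freedom converges (Vey~[1977]). Thus
there is an analytic chart $Z=X+iY$ on the unit sphere near $\kk$, with area form
$dX\wedge dY$, such that
\begin{equation}\label{chart}
n\cdot Sn=S_3+F\bigl(\tfrac12|Z|^2\bigr),\qquad
n_\perp\equiv(n_1,n_2)=(\kappa X,Y/\kappa)+O(|Z|^3).
\end{equation}
(A quadratic term in $n_\perp$ would give a divergence free quadratic vector
field tangent to the circles $|Z|=\text{const}$, and there is none.) The inverse
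$J(t)$ of $F$ is found by computing the area inside a level curve, using the area
element $dn_1\,dn_2/n_3$. The result is
\[
J'(t)=\frac1{2\omega}\bigl\langle(1-tw)^{-1/2}\bigr\rangle,\qquad
w=\frac{\cos^2\vartheta}{d_1}+\frac{\sin^2\vartheta}{d_2},
\]
the average being over $\vartheta$. Consequently
\begin{equation}\label{F}
F(J)=2\omega J-\tfrac12(d_1+d_2)J^2+O(J^3),\qquad J'''(0)\ne0 .
\end{equation}

For any positively oriented orthonormal frame $(f_1(n),f_2(n),n)$ one has
$d(f_2\cdot df_1)=-dX\wedge dY$, and rotating the frame adds an arbitrary exact
form to $f_2\cdot df_1$. So we can choose the frame to be the standard basis
$(e_1,e_2,\kk)$ at $n=\kk$ and to satisfy
\begin{equation}\label{frame}
f_2\cdot df_1=\tfrac12(Y\,dX-X\,dY),\qquad\text{whence}\quad
f_j=e_j-n_j\kk+O(|Z|^2).
\end{equation}
Define
\[
z=\sqrt G\,Z,\qquad q_j=p\cdot f_j,\qquad \zeta=q_1-iq_2,\qquad
I=\tfrac12|z|^2 .
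\]
Since $p=q_1f_1+q_2f_2+(b/G)n$, the functions $(z,G,\zeta,b)$ are analytic
coordinates wherever $n$ is near $\kk$, including at $p=0$. They are a form of
the classical Andoyer--Poincar\'e variables.

\begin{proposition}\label{brackets}
Up to antisymmetry and conjugation, the only nonzero brackets of the coordinates
are
\[
\{z,\bar z\}=2i,\qquad \{\zeta,G\}=i\zeta,\qquad
\{\zeta,\bar\zeta\}=2ib^2/G^3 .
\]
On a leaf with $a>0$ put $\gamma=b/a$. Then $G\ge|\gamma|$ and
\begin{equation}\label{angles}
z=\sqrt{2I}\,e^{i\psi},\qquad \zeta=a\sqrt{1-\gamma^2/G^2}\;e^{i\varphi},
\end{equation}
where $(\psi,I)$ and $(\varphi,G)$ are canonical pairs on the set $I>0$,
$G>|\gamma|$.
\end{proposition}

\begin{proof}
The flow of a function $g(\pi)$ preserves $G$ and has $\dot n=n\times\nabla g$,
$\dot p=p\times\nabla g$. Hence $\{X,Y\}=-1/G$ and $\{z,\bar z\}=2i$. Put
$f=f_1-if_2$. Along the same flow
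\[
\dot f=i(f_2\cdot\dot f_1)f-(f\cdot\dot n)n,\qquad
\dot p\cdot f=i(n\cdot\nabla g)\zeta+(p\cdot n)(f\cdot\dot n),
\]
so that $\{\zeta,g\}=i\zeta(n\cdot\nabla g+f_2\cdot\dot f_1)$. For $g=G$ this is
$i\zeta$. For $g=\sqrt GX$ we have $n\cdot\nabla g=X/(2\sqrt G)$, $\dot X=0$ and
$\dot Y=1/\sqrt G$, so it vanishes by~\eqref{frame}. The case $g=\sqrt GY$ is
the same. The last bracket, and~\eqref{angles}, follow because
$a^2=|\zeta|^2+b^2/G^2$ is a Casimir.
\end{proof}

From now on $\frac12\le G\le2$, so that $|b|\le2a$, and $a$ is small. Constants
may depend on $A,B,C$ but not on the leaf. Each normalization below consists of
finitely many analytic transformations. Its remainder estimates hold on fixed
complex neighborhoods, and so may be differentiated.

\section{Normal forms}
\subsection{A simple extreme moment of inertia}\label{nfsimple}
Let $A=\onm{diag}(A_1,A_2,A_3)$ with $A_3$ simple and extreme, and use the
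coordinates of \S\ref{coords} with $S=A$. Move the origin and subtract a multiple
of $b$ so that \emph{the third row of $B$ is zero}.

\subsubsection{The twist}
By~\eqref{F}, the part of $H$ which is independent of $p$ is
\[
h_0(I,G)=\tfrac12G^2\bigl(A_3+F(I/G)\bigr)
=\tfrac12A_3G^2+\omega GI-\tfrac14(d_1+d_2)I^2+O(I^3).
\]
If $G=g_0(I)$ solves $h_0=\frac12A_3$ then implicit differentiation gives
\begin{equation}\label{twist}
g_0''(0)=\frac{d_1A_2+d_2A_1}{2A_3^2}\ne0,
\end{equation}
because $d_1$ and $d_2$ have the same sign. This is the twist condition of
Patrick~[2003]. The ratio of the two frequencies at $I=0$ is independent of $G$,
and has absolute value
\begin{equation}\label{rho}
\rho=\frac{|\omega|}{A_3}=\sqrt{\frac{(I_3-I_1)(I_3-I_2)}{I_1I_2}} .
\end{equation}

\subsubsection{Resonant terms}
Say that a monomial
$c(G)z^{j_1}\bar z^{j_2}\zeta^{l_1}\bar\zeta^{l_2}b^{l_3}$ has $z$-degree
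$j=j_1+j_2$, $p$-degree $l=l_1+l_2+l_3$, and degree $j+l$. Let
$\zeta_*=\bar\zeta$ if $\omega>0$ and $\zeta_*=\zeta$ if $\omega<0$.

\begin{proposition}\label{nf1}
Near $z=0$, $p=0$ there is a Poisson transformation, preserving $a$ and $b$ and
differing from the identity by $O(a)$, after which
\begin{equation}\label{normal}
H=h_0(I,G)+c_0bI/G+h_2(G,a^2,b)+N+R .
\end{equation}
Here $c_0$ is a constant, $h_2=O(a^2)$ is polynomial in $a^2$ and $b$, and all
terms of $R$ have $p$-degree at least $1$ and degree at least $4$. At $G=1$,
\[
N=\begin{cases}
\onm{Re}(c_1z\zeta_*+c_2bz\zeta_*)&\text{if }\rho=1,\\
\onm{Re}(c_3z^2\zeta_*)&\text{if }\rho=\frac12,\\
\onm{Re}(c_4z\zeta_*^2)&\text{if }\rho=2,\\
0&\text{otherwise,}
\end{cases}
\]
and for other $G$ each coefficient is multiplied by a power of $G$. If $\rho=1$,
$c_1=0$ and $c_0\ne0$, then one can also arrange $N=0$.
\end{proposition}

\begin{proof}
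By Proposition~\ref{brackets}, brackets add $p$-degrees, and a monomial $\chi$
satisfies
\[
\{\chi,h_0\}=i\Bigl(G\bigl((j_1-j_2)\omega+(l_1-l_2)A_3\bigr)+O(I)\Bigr)\chi .
\]
Treat the bidegrees $(l,j)=(1,0),(1,1),(1,2),(2,0),(2,1),(3,0)$ in this order.
A term with $(j_1-j_2)\omega+(l_1-l_2)A_3\ne0$ is removed, together with its
conjugate, by the time one flow of $\onm{Re}\chi$, where $\chi$ is a multiple of
that term. This flow is $O(a)$ close to the identity. The only other terms it
changes have larger $p$-degree, or the same $p$-degree and larger $z$-degree.

The surviving terms with $j_1=j_2$ and $l_1=l_2$ are multiples of $bI$, $b^2$,
$|\zeta|^2$, $b^3$ and $b|\zeta|^2$; there is no multiple of $b$ because
$B_{33}=0$. Substituting $|\zeta|^2=a^2-b^2/G^2$ gives the second and third terms
of~\eqref{normal}. The other surviving terms are those listed in $N$. Under
dilation of $(\pi,p)$ the Hamiltonian is homogeneous of degree two, and each
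generator is homogeneous of degree one. So the normal form is homogeneous of
degree two, and every coefficient is a constant times a power of $G$.

For the last assertion use the flow of $\chi=\onm{Re}(c(G)z\zeta_*)$. Modulo
terms which can be put in $R$, the function $\chi$ commutes with $h_0$, $h_2$
and $R$, while
\[
\{c_0bI/G,\chi\}=-(c_0b/G)\onm{Re}\bigl(ic(G)z\zeta_*\bigr).
\]
The brackets of $\chi$ with this term and with $N$ contribute only multiples of
$b|\zeta|^2$, which go into $h_2$. Since $c_0\ne0$, one can choose $c(G)$ to
cancel $N$.
\end{proof}

\subsubsection{The coefficients}\label{coeffs}
Let $B'$ and $C'$ be the upper left $2\times2$ blocks of $B$ and $C$, and put
\begin{gather*}
\mathbf m=(B_{13},B_{23}),\qquad \mathbf c=(C_{13},C_{23}),\\
\mathbf u=(\kappa,-i/\kappa),\qquad \mathbf e=(1,-i\onm{sgn}\omega).
\end{gather*}
At $G=1$ we have $n_\perp=\onm{Re}(\mathbf uz)+O(|z|^3)$ and
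$q=\onm{Re}(\mathbf e\zeta_*)$. By~\eqref{frame},
\[
\pi\cdot Bp=n_\perp\cdot(B'q+b\mathbf m)-(\mathbf m\cdot n_\perp)(n_\perp\cdot q)
+b\,n_\perp\cdot B'n_\perp+O(a|z|^3),
\]
and the part of $\frac12p\cdot Cp$ which is linear in $z$ is
\[
b\,n_\perp\cdot(C'-C_{33})q-(n_\perp\cdot q)(\mathbf c\cdot q)
+b^2\,\mathbf c\cdot n_\perp .
\]
Reading off the resonant terms, with the dot product extended bilinearly,
\begin{equation}\label{cs}
\begin{gathered}
c_0=\kappa^2B_{11}+\kappa^{-2}B_{22},\qquad
c_1=\tfrac12\mathbf u\cdot B'\mathbf e,\qquad
c_3=-\tfrac14(\mathbf u\cdot\mathbf e)(\mathbf u\cdot\mathbf m),\\
c_2=\tfrac12\mathbf u\cdot(C'-C_{33})\mathbf e+Q_2(B),\qquad
c_4=-\tfrac14(\mathbf u\cdot\mathbf e)(\mathbf c\cdot\mathbf e)+Q_4(B).
\end{gathered}
\end{equation}
Here $Q_2$ and $Q_4$ are the quadratic forms in $B$ produced by the steps of
$p$-degree one in the proof above. They vanish when $B=0$. Define
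\begin{equation}\label{sigma}
\sigma=\begin{cases}
\frac13&\text{if }\rho=1,\ c_1\ne0,\\[2pt]
\frac12&\text{if }\rho=\frac12,\ c_3\ne0,\\[2pt]
\frac23&\text{if }\rho=2,\ c_4\neq0,\quad\text{or if }\rho=1,\ c_0=c_1=0,\ c_2\ne0,\\[2pt]
1&\text{in all other cases.}
\end{cases}
\end{equation}
If $\sigma=1$ we may take $N=0$. Otherwise $\sigma=l/(4-j)$, where $(l,j)$ is the
bidegree of the lowest nonzero term of $N$. Since $\mathbf u\cdot\mathbf e\ne0$
when $A_1\ne A_2$, formulas~\eqref{cs} show that every case occurs.

For the ellipsoid~\eqref{ell}, $c_0=c_1=c_3=c_4=0$. The resonance $\rho=1$ means
$I_3=I_1+I_2$, and then $\omega>0$ and $\kappa^2=I_1/I_2$. So $\sigma=\frac23$ if
\begin{equation}\label{ellres}
I_3=I_1+I_2\quad\text{and}\quad
I_1\Bigl(\frac1{M_1}-\frac1{M_3}\Bigr)\ne I_2\Bigl(\frac1{M_2}-\frac1{M_3}\Bigr),
\end{equation}
and $\sigma=1$ otherwise. As a check, when $I_3=I_1+I_2$, equality in the second
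relation is exactly Clebsch's condition for a second quadratic integral.

\subsection{Equal moments of inertia}\label{nfscalar}
Let $A$ be the scalar $A_3$. Let $B_0$ be the traceless symmetric part of $B$,
and put
\begin{equation}\label{W}
W=A_3C-B^tB+4B_0^2 .
\end{equation}
Rescale time so that $A_3=1$. Then
$H=\frac12|\pi+Bp|^2+\frac12p\cdot(C-B^tB)p$. Moving the origin removes the skew
part of $B$ without changing $C-B^tB$, and subtracting a multiple of $b$ removes
the trace. Thus we may assume that $B=B_0$. In terms of the new $B$ and $C$, put
\[
D=C+3B^2,\qquad \beta(n)=n\cdot Bn,\qquad
V(n)=-\tfrac14n\cdot Dn-\tfrac34\beta(n)^2 .
\]
The matrix $D$ differs from the original $W$ by a linear combination of $B_0$ and
the identity.

\begin{proposition}\label{nf2}
For small $p$ there is a Poisson transformation, preserving $a$ and $b$ and
differing from the identity by $O(a)$, after which, up to a multiple of $a^2$,
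\begin{equation}\label{normal2}
H=\tfrac12G^2+b\beta(n)+a^2V(n)+K(\pi,a^2,b)+O(a^9),\qquad K=O(b^2+a^4).
\end{equation}
The function $K$ is invariant under every rotation which preserves $B$ and $C$.
\end{proposition}

\begin{proof}
The flow of $H_0=\frac12G^2$ fixes $\pi$ and rotates $p$ about $n$ with frequency
$G$. Write $\langle\,\cdot\,\rangle$ for the average along it. If $f$ is a
homogeneous polynomial in $p$ with coefficients analytic in $\pi$, then
$\{\chi,H_0\}=f-\langle f\rangle$ has a unique solution $\chi$ of the same kind
with $\langle\chi\rangle=0$, and $\langle f\rangle$ is a polynomial in $a^2$ and
$b$. Use the flows of such generators to average the terms of degrees
$1,\dots,8$ in $p$. The procedure commutes with rotations. It remains to compute
the coefficients of $b$ and of $a^2$.

Let $H_1=\pi\cdot Bp$. Then $\langle H_1\rangle=b\beta$, and the first generator
is $\chi=G^{-2}\det(B\pi,\pi,p)$. On $b=0$ the term of degree two becomes
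\[
\bigl\langle\tfrac12p\cdot Cp\bigr\rangle-\tfrac12\bigl\langle\{\chi,H_1\}\bigr\rangle,
\qquad
\bigl\langle\tfrac12p\cdot Cp\bigr\rangle=\tfrac14a^2(\onm{tr}C-n\cdot Cn).
\]
By homogeneity it suffices to take $G=a=1$. For this computation only, use
components in the frame $(n,p,n\times p)$. The vector field of $H_1$ is
\[
\dot\pi=(B_{13},-B_{23},B_{22}-B_{11}),\qquad \dot p=(B_{23},0,-B_{12}),
\]
and differentiating $\chi$ along it gives
\[
\{\chi,H_1\}=(B_{22}-B_{11})(B_{33}-B_{11})-B_{23}^2+B_{12}^2 .
\]
Now $B_{11}=\beta$ and $B_{22}+B_{33}=-\beta$. Also
$B_{22}B_{33}-B_{23}^2=n\cdot B^2n-\frac12\onm{tr}B^2$ by the Cayley--Hamilton
theorem, and $\langle B_{12}^2\rangle=\frac12(n\cdot B^2n-\beta^2)$. Hence
$\langle\{\chi,H_1\}\rangle=\frac32n\cdot B^2n+\frac32\beta^2+\text{const}$,
which gives $V$.
\end{proof}

\section{Stability}
\subsection{Confinement, uniformly in the leaf}
We use the small twist theorem of Moser~[1962], in the following form. There is
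an integer $k_0$ such that for every $L$ there is an $\epsilon_0>0$ with this
property. Let $0<t\le1$ and $\lambda\in\mathbb R$, and let
\[
(\psi,y)\mapsto\bigl(\psi+\lambda+t\,\phi(y)+t\,u_1(\psi,y),\ y+t\,u_2(\psi,y)\bigr)
\]
be an exact symplectic map on an annulus of width at least $1/L$. If
$|\phi'|\ge1/L$, $\|\phi\|_{\mathcal C^{k_0}}\le L$ and
$\|u_j\|_{\mathcal C^{k_0}}\le\epsilon_0$, then the map has an invariant curve
which encircles the annulus.

Fix $k=k_0+4$. For $0<r\le1$, let $\|R\|_r$ be the $\mathcal C^k$ norm of $R$ as
a function of $(z/r,G,\zeta/a)$ on $|z|\le2r$, $\frac12\le G\le2$,
$|\zeta|\le a$, with $a$ and $b$ held fixed. The next proposition makes no
assumption on $\gamma$, although the variables~\eqref{angles} are singular at
$G=|\gamma|$. The reason is that an orbit which crosses the region in question
must spend part of the crossing away from that singularity.

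\begin{proposition}\label{confine}
For every $L\ge1$ there is an $\epsilon>0$ with the following property. Let
$\mathcal D$ be the part of a leaf with $a>0$ on which $r^2\le I\le2r^2$ and
$\frac12\le G\le2$. Suppose that $H=h(I,G)+R$ there, with
$\|h\|_{\mathcal C^k}\le L$ and $\partial_Gh\ge1/L$, and that $h(I,g(I))=E$ with
$\frac34\le g\le\frac32$. Suppose that for some $0<\tau\le r^2$,
\[
r^4|g''|\ge\tau/L,\qquad r^{2j}|g^{(j)}|\le L\tau\quad(2\le j\le k),\qquad
\|R\|_r\le\epsilon\tau .
\]
Then no orbit segment of energy $E$ in $\mathcal D$ joins $I=r^2$ to $I=2r^2$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $L$. Put $I=r^2y$ and $G=g(I)+\tau x$. On
the energy level $|h-E|\le\epsilon\tau$, so $|x|\le L\epsilon$. Suppose there is
such a segment. It meets every value $y\in[1,2]$, and $G\ge|\gamma|$ along it.
Therefore
\[
f(y)\equiv g(r^2y)-|\gamma|\ge-L\epsilon\tau\qquad(1\le y\le2).
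\]
Let $\nu=\tau+\max|f'|$. Then $\nu=O(1)$, and the derivatives of $f$ of orders
$1,\dots,k$ are $O(\nu)$. The oscillation of $f$ is at least $\tau/(8L)$, because
$|f''|\ge\tau/L$. It is also at least $\max|f'|-L\tau$, because
$|f''|\le L\tau$. So it is at least a constant times $\nu$. For small $\epsilon$
it follows that there are a constant $c>0$ and an interval
$\mathcal Y\subset[1,2]$ of length $c$ on which $f\ge2c\nu$. We may take
$c\le\frac14$.

For $y\in\mathcal Y$ and $|x|\le c$ we have $G-|\gamma|=f(y)+\tau x\ge c\nu$. So
the variables~\eqref{angles} are regular there, and $\sqrt{G-|\gamma|}$, hence
also $\zeta/a$, has bounded $\mathcal C^k$ norm in $(x,y,\varphi)$. Thus $R/\tau$
is $O(\epsilon)$ in $\mathcal C^k$ as a function of $(x,y,\psi,\varphi)$. The
equation $H=E$ reads
\[
x\int_0^1\partial_Gh\bigl(I,g(I)+s\tau x\bigr)\,ds+R/\tau=0 .
\]
By the implicit function theorem, the energy level over $\mathcal Y$ is a graph
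$x=\xi(y,\psi,\varphi)$ with $\|\xi\|_{\mathcal C^{k-1}}=O(\epsilon)$, and on it
$\dot\varphi=\partial_Gh+O(\epsilon)>0$.

With $\varphi$ as time, the motion of $(\psi,y)$ on this graph has the periodic
Hamiltonian $-r^{-2}\bigl(g(r^2y)+\tau\xi\bigr)$. Put $t=\tau/r^2$. This
Hamiltonian is an affine function of $y$ plus $t(\tilde g(y)-\xi)$, where
$\tilde g$ is bounded in $\mathcal C^k$ and $|\tilde g''|\ge1/L$. Its period map
on the middle half of $\mathcal Y$ therefore satisfies the hypotheses of Moser's
theorem when $\epsilon$ is small. The invariant curve sweeps out an invariant
torus which separates the two ends of the graph. The segment would have to cross
this torus, which is impossible.
\end{proof}

\subsection{A simple extreme moment of inertia}
\begin{proposition}\label{simple}
If $A_3$ is a simple extreme eigenvalue of $A$, then
$\Delta\asymp\delta^\sigma$, with $\sigma$ given by~\eqref{sigma}.
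\end{proposition}

\begin{proof}
Use the coordinates of Proposition~\ref{nf1}. They differ from the original ones
by $O(a)$.

\emph{Upper bound.} Take an orbit which starts within $\delta$ of $x_e$.
Initially $z$ and $G-1$ are $O(\delta)$, and $a\le\delta$. If $a=0$ then $I$ and
$G$ are conserved, so let $a>0$. Put $r=\Lambda\delta^\sigma$, where $\Lambda$ is
a large constant and $\delta$ is small in terms of $\Lambda$. Let $h$ be the sum
of the first three terms of~\eqref{normal}. The function $g$ is $O(\delta)$ close
to $g_0$ in $\mathcal C^k$. So by~\eqref{twist} the hypotheses on $h$ and $g$ in
Proposition~\ref{confine} hold with $\tau=r^4$, and with $L$ independent of
$\Lambda$. Moreover
\[
\|R\|_r=O(\delta r^3)=O(r^4/\Lambda),\qquad
\|N\|_r=O(\delta^lr^j)=O(\Lambda^{j-4}r^4),
\]
the second estimate being needed only when $\sigma=l/(4-j)<1$. Thus the
proposition applies for large $\Lambda$. The orbit starts in $I<r^2$, and while
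$I\le2r^2$ conservation of energy gives $G=1+O(\delta+r^2)$. Hence $I<2r^2$ for
all time, and $\Delta=O(\delta^\sigma)$.

\emph{Lower bound.} Since $\Delta(\delta)\ge\delta$, we may assume $\sigma<1$.
Take $b=a/2$ in the case $\rho=1$, $c_0=c_1=0$, and take $b=0$ in the other
cases. Then $c_0b=0$, and $N$ is the real part of a single monomial, of bidegree
$(l,j)$. Start at $G=1$ with $|z|\le a$. While $z$ is small, conservation of
energy gives $G=1+O(|z|^2+a^2)$. As $|\gamma|\le\frac12$, the pair $(\varphi,G)$
is uniformly regular, and
\[
\dot\varphi=A_3G+O(|z|^2+a^2),\qquad
\dot z=i\omega Gz+2i\,\partial_{\bar z}N+O(|z|^3+a^3).
\]
Put $U=z\exp(-i\omega\varphi/A_3)$. Because $N$ is resonant,
\begin{equation}\label{U}
\frac{dU}{d\varphi}=c\,a^l\,\bar U^{\,j-1}+O(|U|^3+a^3)
\end{equation}
for a constant $c\ne0$. Let $\eta>0$ be a small constant.

If $j=1$, then $l\le2$, and we start at $U=0$. While $|U|\le\eta a^{l/3}$, the
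error in~\eqref{U} is at most $\frac12|c|a^l$. So $|U|$ reaches $\eta a^{l/3}$.

If $j=2$, then $l=1$. Multiply $U$ by a constant phase so that $c>0$, and start
at $U=a$. While $a\le|U|\le\eta a^{1/2}$,
\[
\frac d{d\varphi}\onm{Re}U^2=2ca|U|^2+O(|U|^4+a^3|U|)\ge ca|U|^2
\ge ca\onm{Re}U^2 .
\]
So $\onm{Re}U^2$ increases exponentially from $a^2$. This keeps $|U|\ge a$, and
$|U|$ reaches $\eta a^{1/2}$.

In each case an orbit which starts $O(a)$ from $x_e$ attains a distance of at
least a constant times $a^\sigma$, and this holds for every small $a$.
\end{proof}

\subsection{Equal moments of inertia}
\begin{proposition}\label{scalar}
Let $A$ be scalar. If $\kk$ is an extremal axis of every linear combination of
$B_0$ and $W$, then $\Delta\asymp\delta$. Otherwise $x_e$ is unstable.
\end{proposition}

The proof occupies the rest of this subsection. Normalize as in
\S\ref{nfscalar}. The condition is unchanged if $W$ is replaced by $D$.
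Conservation of energy keeps $G=1+O(\delta)$ for all time.

\subsubsection{Instability}
In the coordinates of Proposition~\ref{nf2}, along an orbit with $G(0)=1$,
\[
\dot n=G^{-1}n\times\nabla(b\beta+a^2V)+O(b^2+a^4),\qquad G=1+O(a).
\]
Let $a\to0$, either with $b=a/2$ and slow time $bt$, or with $b=sa^2$ for a fixed
$s\in\mathbb R$ and slow time $a^2t$. On bounded intervals of slow time, $n$
converges to a solution of
\begin{equation}\label{limit}
n'=n\times\nabla\beta\qquad\text{or}\qquad n'=n\times\nabla(s\beta+V),
\end{equation}
respectively. So if $x_e$ is stable, then $\kk$ is a stable equilibrium of all of
the systems~\eqref{limit}.

Suppose this is so. If $B=0$, then $\kk$ is an extremal axis of $D=C$. If
$B\ne0$, the first system shows that $\kk$ belongs to a simple extreme eigenvalue
of $B$. Then $\beta-B_{33}$ vanishes to second order at $\kk$, so that up to a
constant $s\beta+V$ has the same 2-jet at $\kk$ as
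\[
n\cdot\Bigl(\bigl(s-\tfrac32B_{33}\bigr)B-\tfrac14D\Bigr)n .
\]
Hence $\kk$ is an eigenvector of $D$. On $\kk^\perp$ the form $B-B_{33}$ is
definite. If $D-D_{33}$ were not proportional to it, some value of $s$ would make
$\kk$ a nondegenerate saddle. Therefore stability requires one of the following:
\begin{enumerate}
\item[(a)] $B=0$, and $\kk$ is an extremal axis of $C$;
\item[(b)] $\kk$ belongs to a simple extreme eigenvalue of $B$, and
$D-\lambda B$ is scalar for some $\lambda\in\mathbb R$.
\end{enumerate}
The same consideration of forms on $\kk^\perp$ shows that (a) or (b) holds
exactly when the condition of Proposition~\ref{scalar} does. It remains to prove
$\Delta=O(\delta)$ in these two cases.

\subsubsection{Case (a)}
Here $\dot\pi=p\times Cp$ and $\dot p=p\times\pi$. If $C$ is scalar then $\pi$ is
constant. Otherwise use the integral
$\pi\cdot C\pi-p\cdot\onm{adj}(C)p$ of Clebsch~[1871], whose conservation follows
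from $Cp\times C\pi=\onm{adj}(C)(p\times\pi)$. Together with the energy it shows
that $\pi\cdot(C-C_{33})\pi$ varies by $O(a^2)$. This form is definite in
$(\pi_1,\pi_2)$, so $\Delta=O(\delta)$.

\subsubsection{Case (b): the twist}
Use the coordinates of \S\ref{coords} with $S=B$, so that $\beta=B_{33}+F(I/G)$.
Take an orbit which starts within $\delta$ of $x_e$. If $a=0$ it is constant, so
let $a>0$. Put
\[
u=b-\tfrac14(\lambda+6B_{33})a^2,\qquad \mu=|u|+a^2,\qquad
Q=\frac{uF-\frac34a^2F^2}{\mu}.
\]
Then $\mu$ is comparable to $|b|+a^2$, and up to a Casimir~\eqref{normal2} is
\[
H=\tfrac12G^2+\mu Q(I/G)+K+O(a^9),\qquad K=O(\mu^2).
\]
Below we take $h=\frac12G^2+\mu Q(I/G)+O(\mu^2)$. For any such $h(I,G)$, the
solution of $h=E$ is
\begin{equation}\label{g}
g(I)=\text{const}-\mu Q(I)+O(\mu\delta)
\end{equation}
in $\mathcal C^k$ on a fixed interval. Since
$\mu Q''(0)=uF''(0)-6\omega^2a^2$, there is a constant $\theta>0$ such that
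$|Q''(0)|$ is bounded away from zero when $|u|\le\theta a^2$. Put
$r=\Lambda\delta$, with $\Lambda$ a large constant. As in
Proposition~\ref{simple}, it suffices to show that Proposition~\ref{confine}
applies at radius $r$ or at radius $2r$.

\subsubsection{Case (b) with $|u|\le\theta a^2$}
The half turn about $\kk$ preserves $B$ and $C$, so $K$ has a critical point at
$z=0$ for each $G$. Include $K|_{z=0}$ in $h$. The remainder then satisfies
$\|R\|_r=O(\mu^2r^2+a^9)=O(\mu a^2r^2)$. By~\eqref{g} we may take
$\tau=\mu r^4$, and $\|R\|_r/\tau=O(\Lambda^{-2})$, as required.

\subsubsection{Case (b) with $|u|\ge\theta a^2$}
Now $|Q'|$ is bounded away from zero near $0$, and we can average over $\psi$,
treating $a$ and $b$ as parameters. Let $f(z,G)=O(\mu^j)$, $j\ge2$, be the part
of $K$ with zero mean in $\psi$. The equation
$\mu\,\partial_I\bigl(Q(I/G)\bigr)\,\partial_\psi\chi=f$ has an analytic solution
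$\chi(z,G)=O(\mu^{j-1})$. The flow of $\chi$ preserves $G$, moves $z$ by
$O(\mu)$, rotates $\zeta$, and replaces $f$ by a term which is $O(\mu^{j+1})$.
After six steps,
\[
H=h(I,G)+R,\qquad \|R\|_{2r}=O(\mu^8+a^9)=O(\mu a^7).
\]

The numbers $Q''(0)$ and $Q'''(0)$ cannot both vanish. If they did, then
$uF-\frac34a^2F^2=2\omega uJ+O(J^4)$ with $u\ne0$, which would give $J'''(0)=0$,
contrary to~\eqref{F}. By compactness of the range of $(u,a^2)/\mu$, the sum
$|Q''(0)|+|Q'''(0)|$ is bounded away from zero. So by~\eqref{g} there is a
constant $c>0$ such that $|g''|\ge c\mu$ throughout $[r^2,8r^2]$, or
$|g'''|\ge c\mu$ throughout that interval. In either case $|g''|\ge c\mu r^2$ on
at least one of the intervals $[r^2,2r^2]$ and $[4r^2,8r^2]$.

On that interval take $\tau=r^4\min|g''|$, so that $\tau\ge c\mu r^6$. All
derivatives of $g$ of positive order are $O(\mu)$. Hence
$\max|g''|\le\min|g''|+O(\mu r^2)$, and $r^{2j}g^{(j)}=O(\tau)$ for
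$2\le j\le k$. Finally $\|R\|_{2r}/\tau=O(a^7/r^6)=O(\delta)$. Thus
Proposition~\ref{confine} applies, and the proof of Proposition~\ref{scalar} is
complete.\qed

\medskip
The subcase $\lambda=0$ of~(b) is Lyapunov's integrable case of Kirchhoff's
equations (see Wolf and Efimovskaya~[2003] for the integrable cases). This is a
check on the formula for $V$. The proof above uses no additional integral.

\subsection{The motion in space}
The theorem in the arXiv version of Patrick~[2003] is phrased as stability modulo
$\mathit{SO}(2)$ times an arbitrary cone of translations about the rotation axis.
Its proof passes through stability in the reduced space, which is the notion used
here. The next proposition shows that the stronger phrasing cannot be taken
literally.

\begin{proposition}\label{space}
Consider the ellipsoid~\eqref{ell}, with $I_3$ simple and extreme. There are
motions starting arbitrarily near the pure rotation in which the center of the
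body goes to infinity perpendicularly to the axis. If
$M_1^{-1}+M_2^{-1}\ne2M_3^{-1}$, there are also motions starting arbitrarily near
it in which the axis turns in space through an angle arbitrarily close to a right
angle.
\end{proposition}

\begin{proof}
Let $\Theta\in\mathit{SO}(3)$ be the attitude. The spatial impulse $P=\Theta p$
is constant, and the center has velocity $\Theta Cp$. The set
$\pi\parallel\kk$, $p\perp\kk$ is invariant. On it the center moves
perpendicularly to the fixed axis $\Theta\kk$, and
$P\cdot\Theta Cp=p\cdot Cp\ge a^2/\max M_j$. This proves the first assertion.

For the second, start with $\pi=\kk$ and with $p$ at $45^\circ$ to $\kk$. By
Proposition~\ref{simple} and \S\ref{coeffs}, $\pi=\kk+O(a^{2/3})$ for all time.
The vector $\Pi=\Theta\pi$ satisfies $\dot\Pi=P\times\Theta C\Theta^tP$. Write
\[
C=\bar c+\tilde c\,\kk\kk^t+[\kk^\wedge,T],\qquad
\bar c=\tfrac12(M_1^{-1}+M_2^{-1}),\qquad \tilde c=M_3^{-1}-\bar c\ne0,
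\]
with $T$ a constant symmetric matrix. The derivative of $\Theta T\Theta^t$ is
$\Theta[\Omega^\wedge,T]\Theta^t$. Hence
$\tilde\Pi=\Pi-I_3P\times\Theta T\Theta^tP$ satisfies
\[
\dot{\tilde\Pi}=\tilde c\,b\,P\times\tilde\Pi+O(a^{8/3}),\qquad
\tilde\Pi=\Theta\kk+O(a^{2/3}).
\]
Since $b=a/\sqrt2$, in a time of order $a^{-2}$ the axis $\Theta\kk$ makes half a
turn about $P$, up to an error $O(a^{2/3})$.
\end{proof}

\section*{Summary}
Propositions~\ref{simple} and~\ref{scalar}, together with the necessary condition
from Euler's equations, give the following.

\begin{theorem}\label{main}
Let $x_e=(\alpha\kk,0)$, $\alpha>0$, be a pure rotation of Kirchhoff's equations
with Hamiltonian~\eqref{ham}, where $A$ is positive definite, $C$ is symmetric,
and $B$ is arbitrary.
\begin{enumerate}
\item If $A$ is not scalar, then $x_e$ is stable if and only if $\kk$ belongs to
a simple largest or simple smallest eigenvalue of $A$. In that case
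$\Delta\asymp\delta^\sigma$, with $\sigma$ given by~\eqref{sigma}. In particular
$\sigma\ge\frac13$ always, and $\sigma=1$ unless
\[
\frac{(I_3-I_1)(I_3-I_2)}{I_1I_2}\in\bigl\{\tfrac14,1,4\bigr\}.
\]
For the ellipsoid~\eqref{ell}, $\sigma=\frac23$ when~\eqref{ellres} holds, and
$\sigma=1$ otherwise.
\item If $A$ is the scalar $A_3$, let $B_0$ be the traceless symmetric part of
$B$. Then $x_e$ is stable if and only if $\kk$ is an extremal axis of every linear
combination of $B_0$ and $A_3C-B^tB+4B_0^2$. In that case $\Delta\asymp\delta$.
\end{enumerate}
\end{theorem}

The theorem covers every free body, but it does not cover the gravitational
torque which arises when the centers of mass and buoyancy are separated. For
axisymmetric vehicles that problem is treated by Leonard and Marsden~[1997] and by
Patrick, Roberts and Wulff~[2008]. Without axial symmetry the generic leaves have
three degrees of freedom and invariant tori no longer separate the energy levels.
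We have not decided stability in that setting.

\frenchspacing\footnotesize
\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Arnold, V. I. [1963]. Proof of a theorem of A. N. Kolmogorov on the
invariance of quasi-periodic motions under small perturbations of the
Hamiltonian. \emph{Russian Math. Surveys} 18(5), 9--36.
\item Benettin, G., F. Fass\`o and M. Guzzo [2004]. Long term stability of proper
rotations of the perturbed Euler rigid body. \emph{Comm. Math. Phys.} 250,
133--160.
\item Clebsch, A. [1871]. \"Uber die Bewegung eines K\"orpers in einer
Fl\"ussigkeit. \emph{Math. Ann.} 3, 238--262.
\item Holmes, P., J. Jenkins and N. E. Leonard [1998]. Dynamics of the Kirchhoff
equations I: Coincident centers of gravity and buoyancy. \emph{Physica D} 118,
311--342.
\item Leonard, N. E. and J. E. Marsden [1997]. Stability and drift of underwater
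vehicle dynamics: mechanical systems with rigid motion symmetry.
\emph{Physica D} 105, 130--162.
\item Moser, J. [1962]. On invariant curves of area-preserving mappings of an
annulus. \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, 1--20.
\item Patrick, G. W. [2003]. Stability by KAM confinement of certain wild,
nongeneric relative equilibria of underwater vehicles with coincident centers of
mass and buoyancy. \emph{SIAM J. Appl. Dyn. Syst.} 2, 36--52.
arXiv:math/0204028.
\item Patrick, G. W., M. Roberts and C. Wulff [2004]. Stability of Poisson
equilibria and Hamiltonian relative equilibria by energy methods.
\emph{Arch. Ration. Mech. Anal.} 174, 301--344. arXiv:math/0201239.
\item Patrick, G. W., M. Roberts and C. Wulff [2008]. Stability transitions for
axisymmetric relative equilibria of Euclidean symmetric Hamiltonian systems.
\emph{Nonlinearity} 21, 325--352. arXiv:0705.1552.
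\item Vey, J. [1977]. Sur le lemme de Morse. \emph{Invent. Math.} 40, 1--9.
\item Wolf, T. and O. V. Efimovskaya [2003]. Classification of integrable
quadratic Hamiltonians on $e(3)$. arXiv:nlin/0302001.
\end{list}

\end{document}
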